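\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\pp}{pp}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\mathcal{P}}
\newcommand{\lbd}{<_{\mathrm{bd}}}
\newcommand{\lebd}{\leq_{\mathrm{bd}}}

\title{Inner models with the correct regular cardinals are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an inner model of $\ZFC$ with a nontrivial elementary embedding into itself has a proper class of regular cardinals that are not regular in $V$. Under the singular cardinal hypothesis, it has a proper class of cardinals that are not cardinals in $V$. A model that computes cofinalities correctly is therefore mutually embeddable with no other inner model. We show that it also has no nontrivial elementary embedding into an inner model containing it.
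\end{abstract}
\maketitle

Call an inner model \emph{rigid} if the identity is its only elementary embedding into itself. Kunen \cite{Kunen} proved that $V$ is rigid. The constructible universe is not rigid when $0^\sharp$ exists, and in that case it is far smaller than $V$. But nonrigid models can also be very large. Eskew and Friedman \cite{EF} showed that they can be closed under $\lambda$-sequences if there is a $\lambda$-supercompact cardinal. Eskew, Friedman, Hayut and Schlutzenberg \cite{EFHS} constructed many pairs of distinct inner models that are \emph{mutually embeddable}, meaning that each embeds elementarily into the other. Both members of such a pair are nonrigid, and some of their pairs are closed under $\kappa$-sequences for a large cardinal $\kappa$.

This raises the question of how much an inner model must resemble $V$ before Kunen's theorem applies to it. Our main result is that knowing the regular cardinals is enough. We work in NBG with the Axiom of Choice, and all inner models satisfy $\ZFC$.

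\begin{theorem}\label{main}
Suppose $M$ is an inner model and $j\colon M\to M$ is a nontrivial elementary embedding.
\begin{enumerate}
\item\label{main:reg} There is a proper class of regular cardinals of $M$ that are not regular in $V$.
\item\label{main:card} There is a proper class of cardinals of $M$ that are not cardinals in $V$, provided that at least one of the following holds:
\begin{enumerate}
\item the singular cardinal hypothesis (SCH) holds in $V$ above some cardinal;
\item $M\models 2^\lambda=\lambda^+$ for all sufficiently large inaccessible cardinals $\lambda$ of $M$;
\item $j$ has arbitrarily large fixed points.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (a) holds if there is a strongly compact cardinal, by Solovay's theorem. Condition (c) holds if $j$ is the ultrapower map by a set-sized $M$-extender. For mutual embeddability we obtain a Schr\"oder--Bernstein theorem.

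\begin{corollary}\label{sb}
Suppose $M,N$ are inner models and $j\colon M\to N$ and $k\colon N\to M$ are elementary. Assume that $M$ computes cofinalities correctly, or that $M$ computes cardinals correctly and SCH holds. Then $M=N$, and $j$ and $k$ are the identity.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $k\circ j$ is the identity. So $k$ is onto, and an isomorphism between transitive classes is the identity.
\end{proof}

The closest earlier results are of two kinds. Hamkins, Kirmayer and Perlmutter \cite{HKP}, extending work of Woodin and Suzuki, ruled out nontrivial embeddings between models that are eventually correct about regular cardinals \emph{and} stationary sets. The second requirement is essential to their argument, which partitions a stationary set. It does not follow from the first, since stationary sets can be destroyed while preserving cofinalities. Theorem \ref{main} removes this requirement for self-embeddings.

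Caicedo \cite{Caicedo} asked whether there can be a nontrivial $j\colon M\to N$ where $M$ and $N$ have the same cardinals as $V$. Goldberg \cite{Goldberg} refuted the case $M=V$ assuming a proper class of strongly compact cardinals, and Goldberg and Thei \cite{GT} refuted the case $N=V$ outright. Theorem \ref{main} refutes the case $M=N$ under any of (a), (b), (c). The difficulty in this case is that $j$ need not be amenable to either model, and neither model need contain the critical sequence.

Behind Theorem \ref{main} is a local result that names a cardinal which must be collapsed.

\begin{theorem}\label{local}
Suppose $j\colon M\to M$ is a nontrivial elementary embedding and $\lambda$ is the supremum of its critical sequence. If $\lambda\geq 2^{\aleph_0}$ and $M\models 2^\lambda=\lambda^+$, then $(\lambda^+)^M$ is not a cardinal.
\end{theorem}

This is sharp, since $M$ can contain all of $V_\lambda$; see \S\ref{sec:example}. When cofinalities are computed correctly, we can also let the target be larger than the domain.

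\begin{theorem}\label{outer}
Suppose $M\subseteq N$ are inner models and $M$ computes cofinalities correctly. Then there is no nontrivial elementary embedding $j\colon M\to N$.
\end{theorem}

Eskew and Friedman \cite[Theorem 1]{EF} proved that an embedding of this kind cannot be amenable to $N$. Theorem \ref{outer} needs no amenability.

We have not been able to remove the extra assumptions from part (\ref{main:card}) of Theorem \ref{main}, and we do not settle Caicedo's question for arbitrary pairs of models. Theorem \ref{structure} describes what a counterexample with $M=N$ would have to look like.

In \S\ref{sec:orbits}, we prove the combinatorial lemma on which the paper rests. In \S\ref{sec:local}, we use it to prove a general form of Theorem \ref{local}. Theorem \ref{main} is proved in \S\ref{sec:global}, and Theorem \ref{outer} in \S\ref{sec:outer}. The last section lists open questions. The use of scales to refute embeddings originates with Zapletal \cite{Zapletal}. His argument bounds the image of a scale by the function $\delta\mapsto\sup j[\delta]$, which in our setting need not belong to the model. We instead count the functions that are invariant under $j$.

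Cardinalities, cofinalities and cardinal arithmetic are computed in $V$ unless we indicate otherwise. For functions on an unbounded subset of a limit ordinal, $f\lbd g$ means that $f(\xi)<g(\xi)$ for all sufficiently large $\xi$ in the domain, and similarly for $\lebd$. A \emph{scale} in a product is a $\lbd$-increasing cofinal sequence.

\section{Counting orbits}\label{sec:orbits}

Until \S\ref{sec:outer}, we fix a nontrivial elementary $j\colon M\to M$ with critical point $\kappa$.

\begin{definition}
An ordinal $\lambda$ is an \emph{orbit limit} if $\lambda=\sup_{n<\omega}\lambda_n$, where $\lambda_0<j(\lambda_0)$ and $\lambda_{n+1}=j(\lambda_n)$.
\end{definition}

Every ordinal of $M$-cofinality $\kappa$ is moved by $j$, so there is a proper class of orbit limits. An orbit limit $\lambda$ has cofinality $\omega$ and satisfies $j[\lambda]\subseteq\lambda$. It may nevertheless be regular in $M$, and it may be moved by $j$.

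Fix such $\lambda$ and $\la\lambda_n:n<\omega\ra$. Let $I_n=[\lambda_n,\lambda_{n+1})$, so that $j(I_n)=I_{n+1}$. For $C\subseteq\lambda$ and $f\colon\lambda\to\lambda$ in $M$, put
\[ C^*=j(C)\cap\lambda,\qquad f^*=j(f)\rest\lambda. \]
These objects are again in $M$. Say that $f$ is \emph{locally bounded} if it maps bounded subsets of $\lambda$ to bounded subsets of $\lambda$. If $f[\lambda_n]\subseteq\lambda_m$, then $f^*[\lambda_{n+1}]\subseteq\lambda_{m+1}$. So $f^*$ is locally bounded whenever $f$ is.

A function $p\in M$ with domain $I_n$ generates a $j$-invariant function
\[ \hat p=\bigcup_{k<\omega}j^k(p) \]
on $[\lambda_n,\lambda)$. There are few functions of this form. The proof of the next lemma shows that a long chain interleaved with its own image would have to separate too many of them.

\begin{lemma}\label{key}
Suppose $\lambda\geq 2^{\aleph_0}$ is an orbit limit and a strong limit cardinal of $M$. Then there is no sequence $\la (f_\alpha,C_\alpha):\alpha<|\lambda|^+\ra$ in $V$ such that:
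\begin{enumerate}
\item each $f_\alpha\colon\lambda\to\lambda$ is a locally bounded function in $M$;
\item each $C_\alpha$ is an unbounded subset of $\lambda$ in $M$;
\item whenever $\alpha<\beta$, all sufficiently large $\xi\in C_\beta$ satisfy
\begin{equation}\label{eq:chain}
\xi\in C_\alpha\cap C_\alpha^*\quad\text{and}\quad
\max\{f_\alpha(\xi),f^*_\alpha(\xi)\}<\min\{f_\beta(\xi),f^*_\beta(\xi)\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is such a sequence, and let $\theta=|\lambda|^+$. Color each pair $\alpha<\beta$ by the least $n$ such that (\ref{eq:chain}) holds for all $\xi\in C_\beta\setminus\lambda_n$. Call a homogeneous set of order type $\omega+\omega+1$ a \emph{block}. We have $\theta\geq(2^{\aleph_0})^+$, so by the Erd\H{o}s--Rado theorem $(2^{\aleph_0})^+\to(\omega_1)^2_\omega$, every tail of $\theta$ contains a block. Hence there is a sequence of $\theta$ many blocks, each lying entirely above the earlier ones.

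Consider one block, with increasing enumeration $\la\alpha_i:i\leq\omega+\omega\ra$ and color $n$. Write $g_i=f_{\alpha_i}$ and $D_i=C_{\alpha_i}$, and let $p=g_\omega\rest I_n$.

\begin{claim}\label{sandwich}
For all $k,i<\omega$ and all $\xi\in D_{\omega+k}\cap I_{n+k}$,
\[ g_i(\xi)\leq j^k(p)(\xi)\leq g_{\omega+k}(\xi). \]
\end{claim}

\begin{proof}
We use induction on $k$, for all $i$ at once. The case $k=0$ follows from homogeneity. Assume the claim for $k$, and fix $i$. The claim for $k$ and $i+1$ is a statement about members of $M$. Applying $j$ to it, we get
\[ g^*_{i+1}(\xi)\leq j^{k+1}(p)(\xi)\leq g^*_{\omega+k}(\xi)\qquad\text{for all }\xi\in D^*_{\omega+k}\cap I_{n+k+1}. \]
Now let $\xi\in D_{\omega+k+1}\cap I_{n+k+1}$. By homogeneity, $\xi$ belongs to $D^*_{\omega+k}$ and to $D_{i+1}$. Using homogeneity again for the two outer inequalities,
\[ g_i(\xi)<g^*_{i+1}(\xi)\leq j^{k+1}(p)(\xi)\leq g^*_{\omega+k}(\xi)<g_{\omega+k+1}(\xi).\qedhere \]
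\end{proof}

Any $\xi\in D_{\omega+\omega}\cap I_{n+k}$ lies in $D_{\omega+k}$ and satisfies $g_{\omega+k}(\xi)<g_{\omega+\omega}(\xi)$. So Claim \ref{sandwich} gives
\begin{equation}\label{eq:sandwich}
g_0(\xi)\leq\hat p(\xi)<g_{\omega+\omega}(\xi)\qquad\text{for all }\xi\in D_{\omega+\omega}\setminus\lambda_n.
\end{equation}

The function $p$ is a bounded subset of $\lambda\times\lambda$ in $M$. Since $\lambda$ is a strong limit in $M$, there are only $|\lambda|$ such sets. Therefore two of our blocks yield the same $p$. Use primes for the objects attached to the later one. Every sufficiently large $\xi\in D'_{\omega+\omega}$ belongs to both $D'_0$ and $D_{\omega+\omega}$. For large $\xi$ of this kind, (\ref{eq:chain}) and (\ref{eq:sandwich}) give
\[ \hat p(\xi)<g_{\omega+\omega}(\xi)<g'_0(\xi)\leq\hat p(\xi), \]
which is a contradiction.
\end{proof}

\section{The successor of an orbit limit}\label{sec:local}

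This section is devoted to the following theorem.

\begin{theorem}\label{orbitlimit}
Suppose $\lambda\geq2^{\aleph_0}$ is an orbit limit, and $M$ satisfies that $\lambda$ is a strong limit cardinal and $2^\lambda=\lambda^+$. Then $(\lambda^+)^M$ is not a cardinal.
\end{theorem}

Theorem \ref{local} is a special case. Indeed, for $\gamma<\kappa$, the map $j$ fixes $\p(\gamma)^M$ and each of its elements, so $M$ has no surjection from $\p(\gamma)^M$ onto $\kappa$. Thus $\kappa$ is a strong limit in $M$, and so are the ordinals $j^n(\kappa)$ and their supremum.

To prove Theorem \ref{orbitlimit}, let $\theta=(\lambda^+)^M$ and suppose that $\theta$ is a cardinal. Then $\theta=|\lambda|^+$, so $\theta$ is regular in $V$. We will build a sequence of the kind forbidden by Lemma \ref{key}.

For a well-ordering $W\in M$ of $\lambda$ and $\xi<\lambda$, let $f_W(\xi)$ be the order type of $\xi$ under $W$. This function is locally bounded, because $\lambda$ is a limit cardinal in $M$. Let $W^*=j(W)\cap(\lambda\times\lambda)$. This is a well-ordering of $\lambda$ in $M$, and $j\rest\lambda$ embeds $W$ into it. Hence
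\begin{equation}\label{eq:W}
\ot(W)\leq\ot(W^*)<\theta\qquad\text{and}\qquad (f_W)^*=f_{W^*}.
\end{equation}

\subsection{The regular case}
Suppose $\lambda$ is regular in $M$. By an $M$-club we mean a closed unbounded subset of $\lambda$ that belongs to $M$. We need three observations.

First, if $C$ is an $M$-club, then so is $C^*$. It is closed by elementarity, and it contains $j[C]$.

Second, if $\ot(W)<\ot(W')$, then $f_W<f_{W'}$ on an $M$-club. To see this, let $\pi\in M$ be the isomorphism of $W$ onto the $W'$-predecessors of some $\zeta<\lambda$. Every $\xi>\zeta$ that is closed under $\pi$ satisfies $f_W(\xi)<f_{W'}(\xi)$.

Third, for any family in $V$ of fewer than $\theta$ many $M$-clubs, there is an $M$-club contained in each of them modulo a bounded set. For $M$ has an enumeration of all $M$-clubs in order type $\theta$. The family lies in a proper initial segment of this enumeration, as $\theta$ is regular in $V$. In $M$, reindex this initial segment by $\lambda$ and take the diagonal intersection.

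Now choose well-orderings $W_\beta\in M$ of $\lambda$, for $\beta<\theta$, so that $\ot(W_\beta)>\ot(W^*_\alpha)$ for all $\alpha<\beta$. Put $f_\beta=f_{W_\beta}$. By (\ref{eq:W}) and the second observation, for each $\alpha<\beta$ there is an $M$-club $E_{\alpha,\beta}$ on which $\max\{f_\alpha,f_\alpha^*\}<\min\{f_\beta,f^*_\beta\}$. By the first and third observations, we can recursively choose $M$-clubs $C_\beta$ such that, for every $\alpha<\beta$, a tail of $C_\beta$ is contained in $C_\alpha\cap C^*_\alpha\cap E_{\alpha,\beta}$. This contradicts Lemma \ref{key}.

\subsection{The singular case}
Suppose $\lambda$ is singular in $M$. Let $R$ be the set of infinite successor cardinals of $M$ below $\lambda$, and note that $R^*=R$. Let $\Pi$ be the product $\prod R$ as computed in $M$. We order $\Pi$ by $\lbd$ on $R$. We also regard its members as locally bounded functions on $\lambda$, with value $0$ outside $R$. If $f\in\Pi$, then $f^*\in\Pi$.

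Work for a moment in $M$. Any family $\{f_\gamma:\gamma<\lambda\}\subseteq\Pi$ has a strict $\lbd$-bound, namely $\delta^+\mapsto\sup_{\gamma<\delta}f_\gamma(\delta^+)+1$. Since $|\Pi|\leq2^\lambda=\lambda^+$, there is a scale in $\Pi$ of length $\lambda^+$. As $\theta$ is regular in $V$, it follows that every subset of $\Pi$ in $V$ of size less than $\theta$ has a strict bound in $\Pi$.

\begin{claim}\label{cofinal}
For every $g\in\Pi$ there is $f\in\Pi$ with $g\lebd f^*$.
\end{claim}

\begin{proof}
Suppose first that $j(\lambda)=\lambda$. Then $j(\theta)=\theta$ and $j(\Pi)=\Pi$. If $\vec g=\la g_\alpha:\alpha<\theta\ra\in M$ is a scale in $\Pi$, then so is $j(\vec g)$. The functions $g^*_\alpha=j(\vec g)_{j(\alpha)}$ occur cofinally in the latter, which proves the claim.

Now suppose that $j(\lambda)>\lambda$. We use $\lambda$ as a seed, an idea we take from \cite{GT}. Let $c\in M$ be a club in $\lambda$ of order type $\rho<\lambda$. Then $\lambda\in j(c)$, since $j(c)$ is closed in $j(\lambda)$ and $j[c]$ is cofinal in $\lambda$. In $M$, let $G$ be a function on $c$ such that $G(\nu)$ is a scale of length $\nu^+$ in $\prod(R\cap\nu)$ if there is one, and $G(\nu)=\emptyset$ otherwise. By elementarity, $j(G)(\lambda)$ is a scale $\la g_\alpha:\alpha<\theta\ra$ in $\Pi$.

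By (\ref{eq:W}), there is a well-ordering $W\in M$ of $\lambda$ such that $g\lbd g_\alpha$, where $\alpha=\ot(W^*)$. Note that $\alpha=j(f_W)(\lambda)$. For $\nu\in c$, let $F(\nu)$ be the entry of $G(\nu)$ with index $f_W(\nu)$ if there is one, and the zero function on $R\cap\nu$ otherwise. Then $F\in M$ and $j(F)(\lambda)=g_\alpha$. For $\xi\in R$ above $\rho$, define
\[ f(\xi)=\sup\{F(\nu)(\xi):\nu\in c,\ \nu>\xi\}, \]
and let $f(\xi)=0$ elsewhere. Each such $\xi$ is regular in $M$ and larger than $\ot(c)$, so $f\in\Pi$. By elementarity, $f^*(\xi)\geq j(F)(\lambda)(\xi)=g_\alpha(\xi)$ for all $\xi\in R$ above $j(\rho)$. Since $j(\rho)<\lambda$, we are done.
\end{proof}

We define $f_\beta\in\Pi$ for $\beta<\theta$ by recursion. Let $g\in\Pi$ be a strict bound for $\{f_\alpha,f^*_\alpha:\alpha<\beta\}$, let $f$ be given by Claim \ref{cofinal}, and put $f_\beta=\max\{f,g\}$. Then $g\lebd f_\beta$ and $g\lebd f^*_\beta$. Taking $C_\beta=R$ for all $\beta$, we again contradict Lemma \ref{key}. This completes the proof of Theorem \ref{orbitlimit}.\qed

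\subsection{An example}\label{sec:example}
Nothing below $(\lambda^+)^M$ need be collapsed in Theorem \ref{local}. Assume GCH and the axiom I2. So there is an extender ultrapower $i\colon V\to M_1$ with critical sequence $\la\kappa_n:n<\omega\ra$ such that $V_\lambda\subseteq M_1$, where $\lambda=\sup_n\kappa_n$. Iterate the extender to obtain models $M_n$ for $n\leq\omega$. As in \cite[\S3]{EFHS}, $i\rest M_\omega$ is an elementary embedding of $M_\omega$ into itself. Each $M_n$ with $n<\omega$ contains $V_\lambda$, and the map from $M_n$ to $M_\omega$ has critical point $\kappa_n$. Hence $V_\lambda\subseteq M_\omega$. So $(\lambda^+)^{M_\omega}$ is the first cardinal of $M_\omega$ that is not a cardinal.

\section{Models with the correct cardinals}\label{sec:global}

Throughout this section we assume that all sufficiently large cardinals of $M$ are cardinals. We will deduce Theorem \ref{main} from the following.

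\begin{theorem}\label{structure}
Under this assumption:
\begin{enumerate}
\item $j$ moves every sufficiently large ordinal.
\item Every sufficiently large orbit limit $\lambda$ is inaccessible in $M$, and it satisfies $\lambda^+<(2^\lambda)^M\leq\lambda^{\aleph_0}$.
\end{enumerate}
\end{theorem}

The first step is to show that the arithmetic hypothesis of Theorem \ref{orbitlimit} comes for free at large singular cardinals of $M$. Let $\cf(\nu)=\omega$. A \emph{good scale} at $\nu$ is a scale $\la f_\alpha:\alpha<\nu^+\ra$ in $\prod_{k<\omega}\nu_k$, for some increasing sequence of regular cardinals $\nu_k$ cofinal in $\nu$, with the following property. For every $\beta<\nu^+$ of uncountable cofinality, there are an unbounded $D\subseteq\beta$ and $k_0<\omega$ such that $\la f_\gamma(k):\gamma\in D\ra$ is strictly increasing for each $k\geq k_0$.

\begin{fact}[Shelah]\label{shelah}
Suppose $\xi$ is an infinite cardinal with $\xi^{\aleph_0}=\xi$, and $\nu$ is the least cardinal above $\xi$ with $\nu^{\aleph_0}>\nu^+$. Then $\cf(\nu)=\omega$, and there is a good scale at $\nu$.
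\end{fact}

This combines two results from \cite{Shelah}. The first is that the least cardinal $\nu$ at which SCH fails has cofinality $\omega$ and satisfies $\pp(\nu)>\nu^+$; see also \cite{ShelahSCH}. It applies to our $\nu$ after adding $\xi$ Cohen reals, and this c.c.c.\ forcing does not change $\pp(\nu)$. The second is that $\pp(\nu)>\nu^+$ yields a good scale at $\nu$ \cite[II, Claim 1.3]{Shelah}.

\begin{lemma}\label{sch}
$M\models2^\lambda=\lambda^+$ for all sufficiently large singular strong limit cardinals $\lambda$ of $M$.
\end{lemma}

\begin{proof}
Let $S$ be the class of cardinals $\nu$ of $M$ such that $M\models\nu^{\aleph_0}>\nu^+$. It suffices to show that $S$ is bounded. This gives the conclusion when $\cf^M(\lambda)=\omega$, and Silver's theorem in $M$ then gives it for the other cofinalities.

Suppose $S$ is unbounded. Choose a limit point $\xi$ of $S$ that is a strong limit cardinal of cofinality $\kappa$ in $M$, and above which all cardinals of $M$ are cardinals. Then $M\models\xi^{\aleph_0}=\xi$. Let $\nu$ be the least element of $S$ above $\xi$. The ordinal $j(\xi)$ is greater than $\xi$, and it is a limit point of $S$ by elementarity. Hence $\nu<j(\xi)<j(\nu)$. By Fact \ref{shelah}, $M$ has a good scale $\vec f=\la f_\alpha:\alpha<\nu^+\ra$ at $\nu$.

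We now follow an argument of Bagaria and Magidor \cite{BM}, as adapted in \cite{GT}. We have $j(\nu^+)=j(\nu)^+$, which is regular in $V$ and larger than $\nu^+$. So $\beta=\sup j[\nu^+]$ is less than $j(\nu^+)$, and $\cf(\beta)=\nu^+$. Let $\vec g=j(\vec f)$, and let $D$ and $k_0$ witness that $\vec g$ is good at $\beta$. In $V$, choose an increasing sequence $\la\gamma_i:i<\nu^+\ra$ from $D$ and ordinals $\alpha_i<\nu^+$ such that $\gamma_i<j(\alpha_i)<\gamma_{i+1}$. For each $i$ there is $k\geq k_0$ such that
\[ g_{\gamma_i}(k)<j(f_{\alpha_i}(k))<g_{\gamma_{i+1}}(k). \]
A single $k$ works for $\nu^+$ many $i$. Since $\la g_\gamma(k):\gamma\in D\ra$ is increasing, the ordinals $f_{\alpha_i}(k)$ for these $i$ are distinct. But they are all below $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\kappa_\omega=\sup_n j^n(\kappa)$. Fix $\eta>\max\{\kappa_\omega,2^{\aleph_0}\}$ such that above $\eta$ all cardinals of $M$ are cardinals and the conclusion of Lemma \ref{sch} holds. Theorem \ref{orbitlimit} and Lemma \ref{sch} together give:
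\begin{itemize}
\item[$(\dagger)$] If $\lambda>\eta$ is an orbit limit and a strong limit cardinal of $M$, then $(2^\lambda)^M>\lambda^+$ and $\lambda$ is regular in $M$.
\end{itemize}

Suppose that $j(\zeta)=\zeta$ for some $\zeta\geq\eta$. Let $b_\gamma$ be the $\gamma$th strong limit cardinal of $M$ above $\zeta$. Then $j(b_\gamma)=b_{j(\gamma)}$ for all $\gamma$. So $b_{\kappa_\omega}=\sup_n j^n(b_\kappa)$ is an orbit limit and a strong limit cardinal of $M$. Its $M$-cofinality is at most $\kappa_\omega<\zeta$, contrary to $(\dagger)$. This proves (1).

Let $\lambda=\sup_n\lambda_n>\eta$ be an orbit limit. Suppose $\lambda_n\geq\eta$, and let $b$ be the least strong limit cardinal of $M$ above $\lambda_n$. If $b>\lambda_{n+1}$, then $b$ is also the least one above $j(\lambda_n)$, and so $j(b)=b$. We have just seen that this is impossible. Thus $\lambda_n<b\leq\lambda_{n+1}$, and it follows that $\lambda$ is a strong limit in $M$. By $(\dagger)$, $\lambda$ is inaccessible in $M$ and $(2^\lambda)^M>\lambda^+$.

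Finally, each $A\in\p(\lambda)^M$ is determined by the sequence $\la A\cap\lambda_n:n<\omega\ra$, whose terms come from a set of size $\lambda$. Since $(2^\lambda)^M$ is a cardinal in $V$, we get $(2^\lambda)^M\leq\lambda^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose all sufficiently large regular cardinals of $M$ are regular. Then all sufficiently large successor cardinals of $M$ are cardinals, and hence so are all its sufficiently large cardinals. By Theorem \ref{structure}, arbitrarily large orbit limits are regular in $M$. But orbit limits have cofinality $\omega$. This proves (\ref{main:reg}).

If the conclusion of (\ref{main:card}) fails, then Theorem \ref{structure} applies. Its second clause contradicts both (a) and (b), and its first clause contradicts (c).
\end{proof}

\section{Embeddings into larger models}\label{sec:outer}

We now prove Theorem \ref{outer}. When $N\neq M$, we cannot apply $j$ to its own values, so the functions $\hat p$ of \S\ref{sec:orbits} are unavailable. We will instead compare two blocks directly. The pcf theory that we use can be found in \cite{Shelah} and \cite{AM}.

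Suppose $M\subseteq N$, $M$ computes cofinalities correctly, and $j\colon M\to N$ is nontrivial. Then $M$, $N$ and $V$ have the same cofinalities and the same cardinals. Let $\kappa_n=j^n(\crit(j))$ and $\lambda=\sup_n\kappa_n$. The critical point is not a successor cardinal, since $j(\gamma^+)=j(\gamma)^+$. So each $\kappa_n$ is a limit cardinal.

\subsection{Two scales}
If $j[\alpha]\subseteq\alpha$ and $j$ fixes $\cf(\alpha)$, then $j(\alpha)=\alpha$, because $\cf^M(\alpha)=\cf(\alpha)$. Hence $j$ fixes $\lambda$, and therefore $\lambda^+$. Let $\eta>\lambda$ be a strong limit cardinal of cofinality $\lambda^+$ with $j[\eta]\subseteq\eta$. Then $j(\eta)=\eta$ and $\eta^\lambda=\eta$. Put
\[ \mu_n=\eta^{+\kappa_n},\qquad\mu=\eta^{+\lambda},\qquad A=\{a:\eta<a<\mu,\ a\text{ regular}\}. \]
Then $j(\mu_n)=\mu_{n+1}$, and $j$ fixes $\mu$, $\mu^+$ and $A$. Also $|A|=\lambda<\min A$.

Shelah's bound says that $(\eta^{+\delta})^{|\delta|}<\eta^{+|\delta|^{+4}}$ for every limit ordinal $\delta$ with $\eta^{|\delta|}=\eta$. Tarski's formula gives $\mu_n^\lambda=\eta^\lambda\cdot\mu_n^{\kappa_n}$. Since $\kappa_n^{+4}<\lambda$, we conclude that
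\begin{equation}\label{eq:bound}
\mu_n^\lambda<\mu\qquad\text{for all }n<\omega.
\end{equation}

In $M$, we have $\mu^+\in\mathrm{pcf}(A)$. Let $B\subseteq A$ be a generator for $\mu^+$. By (\ref{eq:bound}), the ideal $J_{<\mu^+}[A]$ consists exactly of the bounded subsets of $A$. So $B$ is unbounded in $\mu$, and the following hold in $M$:
\begin{enumerate}
\item[(i)] there is a scale $\vec f=\la f_\alpha:\alpha<\mu^+\ra$ in $\prod B$;
\item[(ii)] every ultrafilter $U$ on $A$ with $\cf(\prod A/U)=\mu^+$ contains $B$.
\end{enumerate}
By elementarity, the same statements hold of $j(B)$ and $j(\vec f)$ in $N$. Since $j[\mu^+]$ is cofinal in $\mu^+$, the functions $j(f_\alpha)$ are $\lbd$-increasing and cofinal in $(\prod j(B))^N$.

The sequence $\vec f$ also belongs to $N$. Since $\mu^+>2^\lambda$, it has an exact upper bound $g$ in $N$ \cite[Lemma 24.10]{Jech}. That is, $f_\alpha\lbd g$ for all $\alpha$, and every $u\in N$ with $u\lbd g$ satisfies $u\lbd f_\alpha$ for some $\alpha$. We may assume that $g(a)$ is a nonzero limit ordinal and $g(a)\leq a$ for all $a\in B$. In $N$, let $h(a)=\cf(g(a))$, and choose increasing cofinal maps $c_a\colon h(a)\to g(a)$. Note that $h(a)\leq a$.

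\begin{claim}\label{pattern}
For every $n$, all sufficiently large $a\in B$ satisfy $h(a)\in j(B)\setminus\mu_n$.
\end{claim}

\begin{proof}
Work in $N$. Suppose $B'=\{a\in B:h(a)<\mu_n\}$ is unbounded. By (\ref{eq:bound}), $\prod_{a\in B'}g(a)$ has a pointwise cofinal subset of size less than $\mu$. By exactness, a single $f_\alpha$ strictly bounds all its members on a tail of $B'$, the tail depending on the member. This contradicts $f_\alpha\lbd g$. So $h(a)$ tends to $\mu$, and in particular $h(a)\in A$ for all large $a$.

For $u\in\prod A$, let $Tu(a)=c_a(u(h(a)))$, for those $a$ with $h(a)\in A$. Every $v\in\prod_{a\in B}g(a)$ is bounded on these $a$ by some $Tu$. Indeed, each $b\in A$ is regular and has at most $\lambda$ preimages under $h$, so we can choose $u(b)<b$ large enough for all of them.

Let $U$ be any ultrafilter on $B$ containing all tails of $B$. Then $T$ induces a cofinal order embedding of $\prod A/h_*U$ into $\prod_{a\in B}g(a)/U$. The latter has cofinality $\mu^+$ by exactness. By (ii) for $j(B)$, we get $j(B)\in h_*U$. As $U$ was arbitrary, $h(a)\in j(B)$ for all large $a$.
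\end{proof}

For $\alpha<\mu^+$ and $a\in B$, define
\[ \tilde f_\alpha(a)=c_a\bigl(j(f_\alpha)(h(a))\bigr) \]
if $h(a)\in j(B)$, and $\tilde f_\alpha(a)=0$ otherwise. Each $\tilde f_\alpha$ is in $N$ and is below $g$. By Claim \ref{pattern} and its proof, these functions are $\lbd$-increasing and cofinal among the functions in $N$ below $g$. The same is true of the $f_\alpha$. So in $V$ there is an unbounded $E\subseteq\mu^+$ such that, for all $\alpha<\beta$ in $E$,
\begin{equation}\label{eq:inter}
\max\{f_\alpha(a),\tilde f_\alpha(a)\}<\min\{f_\beta(a),\tilde f_\beta(a)\}
\end{equation}
holds for all sufficiently large $a\in B$.

\subsection{Comparing blocks}
Color each pair $\alpha<\beta$ from $E$ by the least $n$ such that (\ref{eq:inter}) holds on $B\setminus\mu_n$. By the Erd\H{o}s--Rado theorem, there is a sequence of $\mu^+$ many homogeneous sets of order type $\omega+1$, each above the earlier ones. We may assume that they all have the same color $n$. By Claim \ref{pattern}, fix $m>n$ such that $h(a)\in j(B)\setminus\mu_{n+1}$ for all $a\in B\setminus\mu_m$.

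By (\ref{eq:bound}), there are fewer than $\mu$ many $\omega$-sequences of functions from $B\cap\mu_m$ to $\mu_m$. So two of the homogeneous sets, with increasing enumerations $\la\alpha_i:i\leq\omega\ra$ and $\la\beta_i:i\leq\omega\ra$, satisfy $\alpha_\omega<\beta_0$ and
\[ f_{\alpha_i}\rest\mu_m=f_{\beta_i}\rest\mu_m\qquad\text{for all }i<\omega. \]

\begin{claim}\label{compare}
For all $k\geq m$ and $i<\omega$, there is $l<\omega$ such that $f_{\beta_i}\leq f_{\alpha_l}$ on $B\cap[\mu_n,\mu_k)$.
\end{claim}

\begin{proof}
For $k=m$, take $l=i$. Assume the claim for $k$, fix $i$, and let $l$ work for $k$ and $i+1$. We show that $l+1$ works for $k+1$ and $i$. On $B\cap[\mu_n,\mu_k)$, homogeneity gives
\[ f_{\beta_i}<f_{\beta_{i+1}}\leq f_{\alpha_l}<f_{\alpha_{l+1}}. \]
Applying $j$ to the middle inequality, we get $j(f_{\beta_{i+1}})\leq j(f_{\alpha_l})$ on $j(B)\cap[\mu_{n+1},\mu_{k+1})$. If $a\in B\cap[\mu_k,\mu_{k+1})$, then $h(a)$ lies in this set, by the choice of $m$ and because $h(a)\leq a$. Therefore
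\[ f_{\beta_i}(a)<\tilde f_{\beta_{i+1}}(a)\leq\tilde f_{\alpha_l}(a)<f_{\alpha_{l+1}}(a).\qedhere \]
\end{proof}

By homogeneity, $f_{\alpha_l}<f_{\alpha_\omega}$ on $B\setminus\mu_n$ for every $l<\omega$. So Claim \ref{compare} implies that $f_{\beta_0}<f_{\alpha_\omega}$ on all of $B\setminus\mu_n$. But $\alpha_\omega<\beta_0$ and $\vec f$ is $\lbd$-increasing. This contradiction proves Theorem \ref{outer}.\qed

\section{Open questions}

\begin{question}
Is it provable, with no assumption on cardinal arithmetic, that every inner model with the same cardinals as $V$ is rigid?
\end{question}

By Theorem \ref{structure}, a counterexample would have to move all sufficiently large ordinals, and SCH would have to fail at all of its sufficiently large orbit limits.

\begin{question}
Can the hypothesis $M\models2^\lambda=\lambda^+$ be dropped from Theorem \ref{local}?
\end{question}

\begin{question}
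Can there be an elementary embedding between two $\subseteq$-incomparable inner models that both compute cofinalities correctly?
\end{question}

\end{document}
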